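\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\cn}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\nr}[1]{\Vert #1\Vert}
\newcommand{\jp}[1]{\langle #1\rangle}
\def\eps{\varepsilon}
\def\mez{\frac12}
\def\xR{\mathbb{R}}
\def\xT{\mathbb{T}}
\def\xZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\sB{\mathscr{B}}
\def\les{\lesssim}

\title{Boundary observability of gravity water waves\\ in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

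\begin{abstract}
Consider nonlinear gravity waves in a rectangular tank. Alazard proved that the energy of small waves with wave numbers at most $N$ can be observed from two walls in a time of order $N^\beta$, for any $\beta>1/2$. We reach the endpoint $\beta=1/2$ and find the best constant: the optimal time is asymptotic to $4L\sqrt{N/g}$, where $L$ is the diagonal of the tank. The result holds for all data in a fixed ball of a Sobolev space, with $N$ a quantile of the energy spectrum, and only the elevation of the contact line is observed. We also prove that an arbitrarily short piece of one wall suffices, in a time of optimal order $N^{3/2}$. The proofs combine a tame energy estimate, a filtering in time of the observed signal, the multiplier method and a resolvent estimate.
\end{abstract}

\section{Introduction}

Consider an ideal liquid subject to gravity, in a tank with vertical walls and a flat bottom. The horizontal section is $Q=\prod_{j=1}^d[0,L_j]$, with $d=1$ for two-dimensional waves and $d=2$ for three-dimensional waves. The liquid fills
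$$
\Omega(t)=\{(x,y)\,:\,x\in Q,\ -h\le y\le \eta(t,x)\},
$$
its velocity is the gradient of a harmonic potential $\phi$, and the energy
$$
\cH=\frac g2\int_Q\eta^2\,dx+\mez\iint_{\Omega(t)}|\nabla_{x,y}\phi|^2\,dxdy
$$
does not depend on time. Alazard \cite{Al} showed that $\cH$ can be estimated from the motion of the contact line between the free surface and the walls. We ask how long the observation must last, which waves can be observed, and how much of the contact line must be seen.

\subsection{The water-wave equations}

Let $\psi=\phi|_{y=\eta}$ and let $G(\eta)\psi=(\partial_y\phi-\nabla\eta\cdot\nabla\phi)|_{y=\eta}$ be the Dirichlet to Neumann operator, where $\nabla=\nabla_x$. The vertical and horizontal velocities at the surface are
\begin{equation}\label{BV}
B=\frac{G(\eta)\psi+\nabla\eta\cdot\nabla\psi}{1+|\nabla\eta|^2},\qquad V=\nabla\psi-B\nabla\eta,
\end{equation}
and the motion is governed by the Craig--Sulem--Zakharov system
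\begin{equation}\label{system}
\partial_t\eta=G(\eta)\psi,\qquad \partial_t\psi+g\eta+\cN=0,\qquad
\cN=\mez|V|^2-\mez B^2+BV\cdot\nabla\eta .
\end{equation}
As in \cite{ABZ4,Al}, the walls are handled by reflection. Functions on $Q$ are identified with functions on $\xT^d=\prod_j\xR/2L_j\xZ$ which are \emph{even}, meaning even in each variable. We write $H^\mu=H^\mu(\xT^d)$, with the measure $2^{-d}dx$. Wave vectors $k$ belong to $\prod_j(\pi/L_j)\xZ$, and $S_N$ is the Fourier projector on $\{|k|\le N\}$.

\begin{defi}
Let $s>d/2+2$. A pair $(\eta,\psi)$ of real even functions in $H^s$ is $s$-admissible if $\int_Q\eta\,dx=0$, $\eta\ge-h/2$ and $V,B\in H^{s-1/2}$. For $0\le\mu\le s$ we set
$$
M_\mu=\nr{\eta}_{H^\mu}+\nr{(V,B)}_{H^{\mu-1/2}}.
$$
With $G_0=G(0)=|D|\tanh(h|D|)$, we also set $u=\sqrt g\,\eta+iG_0^{1/2}\psi$.
\end{defi}

The linearized system reads $\partial_tu+i\omega(D)u=0$ with $\omega(k)=\sqrt{g|k|\tanh(h|k|)}$, and its energy is $\mez\nr{u}_{L^2}^2$.

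\subsection{Boundary observability of water waves}

The control of linearized gravity waves goes back to Reid and Russell \cite{RR}; see Su, Tucsnak and Weiss \cite{STW} for stabilization. Short gravity waves travel slowly, so the observation time has to grow with the frequency. The same phenomenon for linear fractional equations is studied by Maci\`a \cite{Ma} and by Biccari, Warma and Zuazua \cite{BWZ}. With surface tension this obstruction disappears, and the nonlinear equations are locally controllable in any time \cite{ABHK,Zhu,HP}.

For nonlinear waves without surface tension, the closest result, and the best one known to us, is that of \cite{Al}; the related paper \cite{Al2} deals with stabilization. Let $\Gamma$ be the union of the sides $\{x_j=L_j\}$ of $Q$, let $\nu$ be the outward normal, and set
$$
\Theta=-\eta\partial_t\psi-\frac g2\eta^2,\qquad
\sB(T)=\int_0^T\!\!\int_\Gamma(x\cdot\nu)\,\Theta\,dSdt .
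$$
When $d=1$, integration over $\Gamma$ is evaluation at $L_1$. Theorem 1.2 in \cite{Al} concerns data which are cosine polynomials of degree $N$, possibly multiplied by a cut-off, with coefficients bounded by $cN^{-\kappa}$. It states that $\sB(K_0+K_0N^\beta)\ge\cH$ for any $\beta>1/2$, and leaves the case $\beta=1/2$ open. The exponent $\kappa$ given by the proof is larger than $7$ and tends to infinity as $\beta\to1/2$.

Here is our main result. We denote by $L=(\sum_jL_j^2)^{1/2}$ the diameter of $Q$.

\begin{theo}\label{T1}
Let $d\in\{1,2\}$, $s>d/2+2$ and $\delta\in(0,1)$. There are positive constants $\eps_0,c,K_0$, with $cK_0\ge1$, having the following property. Let $(\eta_0,\psi_0)$ be $s$-admissible with $u_0\neq0$, and let $N\ge1$ satisfy
\begin{equation}\label{hyp}
\nr{S_Nu_0}_{L^2}\ge\delta\nr{u_0}_{L^2},\qquad M_s(0)+N^s\nr{u_0}_{L^2}\le\eps_0 .
\end{equation}
Then the solution of \eqref{system} exists up to the time
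$$
T_N=K_0+(4+\delta)L\sqrt{N/g},
$$
and
\begin{equation}\label{obs}
\int_0^{T_N}\!\!\int_\Gamma\eta^2\,dSdt\ge cT_N\cH,\qquad \sB(T_N)\ge cT_N\cH\ge\cH .
\end{equation}
Moreover, there is $\eps_0'>0$ such that \emph{all} data with $M_s(0)\le\eps_0'$ satisfy \eqref{hyp}, with $N$ the least number $\ge1$ for which the first inequality in \eqref{hyp} holds.
\end{theo}

Every ray of geometric optics meets $\Gamma$. This geometric condition can be dropped if one waits longer.

\begin{theo}\label{T2}
Let $d=2$, $s>4$, $\delta\in(0,1)$, and let $\Gamma_0$ be any nonempty open subset of $\partial Q$. There are $\eps_0,c,K_0>0$ such that, for $s$-admissible data satisfying \eqref{hyp}, the solution exists (as an $(s-1)$-admissible pair) up to the time $T_N=K_0N^{3/2}$, and
$$
\int_0^{T_N}\!\!\int_{\Gamma_0}\eta^2\,dSdt\ge cT_N\cH .
$$
\end{theo}

The constant $4$ and the exponent $3/2$ in these statements are optimal.

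\begin{prop}\label{P:opt}
$i)$ Let $\delta\in(0,1)$ and $c>0$. For all large $N$ there are arbitrarily small data with $u_0=S_Nu_0\ne0$ such that, for $T=(4-\delta)L\sqrt{N/g}$,
$$
\int_0^T\!\!\int_\Gamma\eta^2\,dSdt+|\sB(T)|\le c\cH .
$$
$ii)$ Let $d=2$ and let $\Gamma_0$ be one side of $Q$. There is $C$ such that, for all large $N$ and all $T>0$, there are arbitrarily small data with $u_0=S_Nu_0\ne0$ and
$$
\int_0^T\!\!\int_{\Gamma_0}\eta^2\,dSdt\le C\,(TN^{-3/2})^2\,T\cH .
$$
\end{prop}

Let us compare these statements with \cite{Al}.

$(i)$ Let $\eta_0,\psi_0$ be cosine polynomials of degree $N$, with $\int\eta_0\,dx=0$ and coefficients bounded by $cN^{-\kappa}$. Fix any $\kappa>d+5/2$ and take $s=\kappa-(d+1)/2$. Then $\nr{(\eta_0,\psi_0)}_{H^{s+1/2}}$, and hence $M_s(0)$, are $O(c)$, and so is $N^s\nr{u_0}_{L^2}$. For $c$ small, Theorem~\ref{T1} gives $\sB(T)\ge\cH$ at a time $T=O(\sqrt N)$. This is the endpoint $\beta=1/2$, for larger amplitudes than in \cite{Al}.

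$(ii)$ No frequency localization is assumed. The time depends only on a fraction $\delta^2$ of the energy, and the rest may lie at much higher frequencies. In particular the theorem applies to data with a cut-off, in the time dictated by their actual spectrum. This time is $O(\sqrt N)$ under a Bernstein inequality $\nr{u_0}_{H^1}\le CN\nr{u_0}_{L^2}$, which is the kind of property used in \cite[Section 5]{Al}.

$(iii)$ When $d=2$, the quantity $\Theta$ involves the potential, which is recovered from $\eta$ and $\partial_t\eta$ through a nonlocal operator. The first inequality in \eqref{obs} involves only the height of the water along the walls.

$(iv)$ Smallness is essential to our proof of existence up to $T_N$, and we do not claim that the conditions on $s$ are optimal. For solutions which are assumed to exist, we prove in the appendix an inequality that requires only a bound on the slope.

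\subsection{Strategy of the proof and main estimate}

As in \cite{Al}, we interpolate between a high Sobolev norm and the conserved energy. The restriction $\beta>1/2$ there comes from the loss of half a derivative in the bound for the high norm. We shall prove an estimate with no loss, in which the growth rate involves only a weaker norm:
\begin{equation}\label{tame}
M_s(t)^2\le CM_s(0)^2+C\int_0^tM_{s-1/2}\,M_s^2\,dt' .
\end{equation}
For a wave of frequency $N$ with $M_s=\eps$, one has $M_{s-1/2}\approx\eps N^{-1/2}$. The lifespan is then at least of order $\sqrt N/\eps$, which exceeds the observation time uniformly in $N$.

We next convolve the solution in time with a low-pass filter. This operation is bounded on the observed signal and, up to small errors, removes the wave numbers larger than $N$. Localization in time frequency is a classical device in control theory, see \cite{Le,BDL}. To the filtered wave we apply either the multiplier of \cite{Al}, or a resolvent estimate deduced from a theorem of Tenenbaum and Tucsnak \cite{TT}.

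\subsection*{Organization of the paper.}
Section~\ref{S:2} recalls the local Cauchy theory. Section~\ref{S:3} contains estimates for the Dirichlet to Neumann operator, which are used in Section~\ref{S:4} to prove \eqref{tame}. Theorem~\ref{T1}, Theorem~\ref{T2} and Proposition~\ref{P:opt} are proved in Sections~\ref{S:5}, \ref{S:6} and \ref{S:7}. The appendix deals with steep waves. Implicit constants may depend on $g,h,Q,s,\delta,\Gamma_0$, but not on $N$ or on the solution.

\section{About the Cauchy problem}\label{S:2}

Set $\zeta=\nabla\eta$, $\cD=\partial_t+V\cdot\nabla$ and $G=G(\eta)$. Given $f$ on $\xT^d$, let $f^H$ be its harmonic extension to the periodic fluid domain, with $\partial_yf^H=0$ on the bottom. Thus $\phi=\psi^H$. The pressure and the Taylor coefficient are
\begin{equation}\label{press}
P=\Big(g\eta+\mez|V|^2+\mez B^2\Big)^H-gy-\mez|\nabla_{x,y}\phi|^2,\qquad a=-\partial_yP|_{y=\eta}.
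\end{equation}
We use the following result, whose periodic form is also recalled in \cite[Section 2]{Al}.

\begin{theo}[from Alazard--Burq--Zuily \cite{ABZ3,ABZ4}]\label{T:ABZ}
Let $s>d/2+2$. For $s$-admissible data, \eqref{system} has a unique solution on some interval $[0,T]$ with $\eta,\psi\in C^0([0,T];H^s)$ and $V,B\in C^0([0,T];H^{s-1/2})$. The time $T$ is bounded from below in terms of these norms at $t=0$ and of positive lower bounds for $h+\eta_0$ and $a|_{t=0}$. Evenness, the mean of $\eta$ and $\cH$ are preserved, and
\begin{equation}\label{euler}
\cD\eta=B,\qquad \cD B=a-g,\qquad \cD V=-a\zeta .
\end{equation}
\end{theo}

At this regularity $\nabla_{x,y}\phi$ is $C^1$ up to the boundary \cite[Proposition 2.2]{Al}. Write $\partial_{\mathbf n}=\partial_y-\zeta\cdot\nabla$ on the surface. Since $\partial_j\phi=V_j^H$, we have $\partial_{\mathbf n}\partial_j\phi=GV_j$. The chain rule and the Laplace equation give $\partial_{\mathbf n}\partial_y\phi=-\cn V$. Differentiating $\cD\eta=B$ and using the chain rule again, we get
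\begin{equation}\label{zeta}
\cD\zeta_j=\partial_jB-\zeta\cdot\partial_jV=GV_j-\zeta_j\cn V .
\end{equation}
As $P$ vanishes on the surface, $\partial_{\mathbf n}P=-(1+|\zeta|^2)a$. Hence \eqref{press} yields
\begin{equation}\label{taylor}
(1+|\zeta|^2)a=g-G\Big(g\eta+\mez|V|^2+\mez B^2\Big)+V\cdot GV-B\cn V .
\end{equation}

\section{Estimates for the Dirichlet to Neumann operator}\label{S:3}

In this section and the next one, $\sigma=s-1>d/2+1$ and $\nr{\eta}_{H^{\sigma+1}}$ is small. We write $e_l=e^{il\cdot x}$ and $\jp k=(1+|k|^2)^{1/2}$. For a sequence $\gamma$ we set $|\gamma|_\mu=\nr{\jp k^\mu\gamma}_{\ell^2}$. Recall that
\begin{equation}\label{prod}
\nr{\gamma}_{\ell^1}\les|\gamma|_{\sigma'},\qquad
|\gamma*\tilde\gamma|_\mu\les|\gamma|_{\sigma'}|\tilde\gamma|_\mu
\qquad(\sigma'>d/2,\ |\mu|\le\sigma').
\end{equation}
The second bound is the product rule $H^{\sigma'}\cdot H^\mu\subset H^\mu$, which we use freely. Set
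$$
\cL(f_1,f_2)=G(f_1f_2)-f_1Gf_2-f_2Gf_1 .
$$

\begin{lemm}\label{L:kernel}
There is an even sequence $\gamma\ge0$, with $|\gamma|_\mu\les\nr{\eta}_{H^{\mu+1}}$ for $0\le\mu\le\sigma$, such that, with $\gamma_*=\gamma+\mathbf 1_{\{0\}}$,
\begin{align}
|((G-G_0)e_l)^\wedge(k)|&\les|l|\,\gamma(k-l),\label{k1}\\
|\cL(e_p,e_l)^\wedge(k)|&\les\min(|p|,|l|)\,\gamma_*(k-p-l),\label{k2}\\
|(e_l^H|_{y=-h})^\wedge(k)|&\les\gamma_*(k-l).\label{k3}
\end{align}
If $\eta$ is $C^1$ in time with values in $H^\sigma$, then
\begin{equation}\label{k4}
|((\partial_tG)e_l)^\wedge(k)|\les|l|\,\gamma'(k-l)\quad\text{with}\quad|\gamma'|_{\sigma-1}\les\nr{\partial_t\eta}_{H^\sigma}.
\end{equation}
\end{lemm}

\begin{proof}
We flatten the domain and expand in a series, in the spirit of \cite{NR}.

\emph{A series for the harmonic extension.} For $-h\le z\le0$, set $\varrho=z+(1+z/h)\eta$ and $f^\natural(x,z)=f^H(x,\varrho(x,z))$. Then
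\begin{equation}\label{form}
\int f_2Gf_1=\iint(I+A)\nabla_{x,z}f_1^\natural\cdot\nabla_{x,z}f_2^\natural,\qquad
I+A=\begin{pmatrix}\partial_z\varrho\,I_d&-\nabla\varrho\\-\nabla\varrho^{T}&\frac{1+|\nabla\varrho|^2}{\partial_z\varrho}\end{pmatrix},
\end{equation}
and $f_2^\natural$ may be replaced by any $H^1$ extension of $f_2$. The matrix $A$ is a polynomial in $z$, whose coefficients are smooth functions of $(\eta,\nabla\eta)$ vanishing at the origin. By Moser's estimate, $q(k)=\sup_z|\hat A(k,z)|$ satisfies $|q|_\mu\les\nr\eta_{H^{\mu+1}}$ for $0\le\mu\le\sigma$.

Let $Xf=\nabla_{x,z}\frac{\cosh((z+h)|D|)}{\cosh(h|D|)}f$. Let $\Pi$ be the $L^2$-orthogonal projector on the gradients of $H^1$ functions vanishing at $z=0$. The field $\nabla_{x,z}f^\natural-Xf$ lies in the range of $\Pi$, while $\Pi Xf=0$ and $\Pi(I+A)\nabla_{x,z}f^\natural=0$. Therefore
\begin{equation}\label{series}
\nabla_{x,z}f^\natural=\sum_{n\ge0}(-\Pi A)^nXf,\qquad
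\int f_2(G-G_0)f_1=\iint A\nabla_{x,z}f_1^\natural\cdot Xf_2 .
\end{equation}

\emph{Bounds on each mode.} The projector $\Pi$ acts separately on each Fourier mode. For $k=0$ it maps $(F_x,F_z)$ to $(0,F_z)$. For $k\ne0$ it maps $(F_x,F_z)$ to $(ik\vartheta,\vartheta')$, where
$$
\vartheta(z)=\int_{-h}^0\big(-ik\cdot F_x(z')+F_z(z')\partial_{z'}\big)\mathcal G(z,z')\,dz',
$$
$$
\mathcal G(z,z')=\frac{\cosh(|k|(h+\min(z,z')))\,\sinh(-|k|\max(z,z'))}{|k|\cosh(h|k|)} .
$$
So $(ik\vartheta,\vartheta')$ equals $(0,F_z)$ plus an integral operator applied to $F$, with kernel $O(|k|e^{-|k||z-z'|})$. Thus $\Pi$ is bounded on $L^1_z$ and on $L^\infty_z$ on each mode, by a constant $C_0\ge1$ independent of $k$.

We may assume that $C_0\nr q_{\ell^1}\le1/2$. Put $Y=\mathbf 1_{\{0\}}+\sum_{n\ge1}(C_0q)^{*n}$. Since $Xe_l$ is $O(|l|)$ in $L^\infty_z$ and $O(1)$ in $L^1_z$, \eqref{series} gives
\begin{equation}\label{modes}
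\nr{(\nabla_{x,z}e_l^\natural)^\wedge(k)}_{L^\infty_z}\les|l|\,Y(k-l),\qquad
\nr{(\nabla_{x,z}e_l^\natural)^\wedge(k)}_{L^1_z}+\nr{(e_l^\natural)^\wedge(k)}_{L^\infty_z}\les Y(k-l).
\end{equation}
The last term is estimated by integrating $\partial_ze_l^\natural$ from $z=0$.

\emph{Conclusion.} Define $\gamma$ by $\gamma_*=Y^{*4}$. The bound on $|\gamma|_\mu$ follows from $|q^{*n}|_\mu\le n^{\mu+1}\nr q_{\ell^1}^{n-1}|q|_\mu$. The estimate \eqref{k3} is contained in \eqref{modes}. To get \eqref{k1}, use \eqref{series} with $\nabla_{x,z}e_l^\natural$ in $L^\infty_z$ and $Xe_{-k}$ in $L^1_z$.

Next use products of harmonic extensions as test functions in \eqref{form}, as in the proofs of the Leibniz rules in \cite{KLS,Sh}. This gives
$$
\int f_3\,\cL(f_1,f_2)=-2\iint f_3^\natural\,(I+A)\nabla_{x,z}f_1^\natural\cdot\nabla_{x,z}f_2^\natural .
$$
We obtain \eqref{k2} by putting either gradient in $L^1_z$ and the three other factors in $L^\infty_z$.

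Finally, $\partial_tf^\natural$ vanishes at $z=0$ when $f$ is fixed. Hence $\int f_2(\partial_tG)f_1=\iint\partial_tA\,\nabla_{x,z}f_1^\natural\cdot\nabla_{x,z}f_2^\natural$, and \eqref{k4} holds with $\gamma'=Y*Y*\sup_z|\partial_t\hat A|$.
\end{proof}

\begin{coro}
One has
\begin{alignat}{2}
\nr{(G-G_0)f}_{H^\mu}&\les\nr\eta_{H^{\sigma+1}}\nr{\nabla f}_{H^\mu}&&(|\mu|\le\sigma),\label{G1}\\
\nr{(G-G_0)f}_{H^\mu}&\les\nr\eta_{H^\sigma}\nr{\nabla f}_{H^\mu}+\nr\eta_{H^{\mu+1}}\nr{\nabla f}_{H^{\sigma-1}}\quad&&(0\le\mu\le\sigma),\label{G2}\\
\nr{[G,b]f}_{H^\mu}&\les\nr b_{H^\sigma}\nr f_{H^\mu}&&(|\mu|\le\sigma-1),\label{G3}\\
\nr{\cL(f,f)}_{H^\sigma}&\les\nr f_{H^\sigma}^2.\label{G4}
\end{alignat}
\end{coro}

\begin{proof}
The first two bounds follow from \eqref{k1}, \eqref{prod}, Young's inequality and $\jp k^\mu\les\jp l^\mu+\jp{k-l}^\mu$ for $\mu\ge0$. For \eqref{G3}, write $[G,b]f=\cL(b,f)+fGb$ and bound the minimum in \eqref{k2} by the frequency of $b$. For \eqref{G4}, estimate the factor of lower frequency by $\nr{|p|\hat f(p)}_{\ell^1}\les\nr f_{H^\sigma}$, and then use \eqref{prod} for the convolution with $\gamma_*$.
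\end{proof}

Since $Gf$ has mean zero, \eqref{G1} with $\mu=-1/2$ shows that $\int fGf\approx\nr{\nabla f}_{H^{-1/2}}^2$. Together with \eqref{BV}, this gives
\begin{equation}\label{equiv}
M_0\approx\nr u_{L^2}\approx\sqrt{\cH}.
\end{equation}

\begin{lemm}
For $K\ge1$, let $\lambda$ be the Fourier multiplier with symbol $\min(\jp k,K)^\sigma$. Uniformly in $K$,
\begin{align}
\nr{[\lambda,b]f}_{L^2}&\les\nr b_{H^\sigma}\nr f_{H^{\sigma-1}},\label{c1}\\
\nr{[\lambda,G]f}_{L^2}&\les\nr\eta_{H^{\sigma+1}}\nr f_{H^\sigma},\label{c2}\\
\nr{[\lambda,b]\nabla f}_{H^{1/2}}&\les\nr b_{H^\sigma}\nr f_{H^{\sigma+1/2}}+\nr b_{H^{\sigma+1/2}}\nr f_{H^\sigma},\label{c3}\\
\nr{\lambda(bf)-b\lambda f-f\lambda b}_{H^{1/2}}&\les\nr b_{H^\sigma}\nr f_{H^{\sigma-1/2}}.\label{c4}
\end{align}
\end{lemm}

\begin{proof}
We have $|\lambda(p+l)-\lambda(l)|\les\jp p\jp l^{\sigma-1}+\jp p^\sigma$. Young's inequality then gives \eqref{c1} and, with \eqref{k1}, also \eqref{c2}.

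Let $\xi_-\le\xi_+$ be the two numbers $\jp p,\jp l$, where $p$ and $l$ are the frequencies of $b$ and $f$. Including the weight $\jp{p+l}^{1/2}$, the symbols in \eqref{c3} and \eqref{c4} are $O(\xi_-\xi_+^{\sigma+1/2})$ and $O(\xi_-\xi_+^{\sigma-1/2})$. We estimate the factor of lower frequency in $\ell^1$. In \eqref{c4}, when this factor is $f$, we first use $\xi_-\xi_+^{\sigma-1/2}\le\xi_-^{1/2}\xi_+^\sigma$.
\end{proof}

\section{The main estimate}\label{S:4}

\begin{theo}\label{T:tame}
Let $s>d/2+2$. There are $\eps_*,C>0$ such that \eqref{tame} holds for every solution as in Theorem~\ref{T:ABZ} which satisfies $M_s\le\eps_*$ on $[0,t]$.
\end{theo}

We first derive the consequence that will be used later.

\begin{coro}\label{C:long}
Let $s>d/2+2$. There are $\eps_1,c_1>0$ with the following property. Consider $s$-admissible data, set $H_0=\nr{u_0}_{L^2}>0$, and let $\Lambda\ge1$ satisfy
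$$
M_s(0)\le\eps\le\eps_1,\qquad\text{where }\ \eps:=H_0\Lambda^s .
$$
Set $r=\eps\Lambda^{-1/2}$. Then the solution exists on $[0,c_1/r]$. On this interval, $F=\partial_tu+i\omega(D)u$ satisfies
\begin{equation}\label{F}
\nr F_{H^\mu}+\nr{\cN}_{H^{\mu+1/2}}\les rH_0\Lambda^\mu\qquad(0\le\mu\le1).
\end{equation}
\end{coro}

\begin{proof}
We may assume that $C\ge1$ in \eqref{tame}. As long as $M_s^2\le4C\eps^2$, \eqref{equiv} and the conservation of $\cH$ give $M_0\les H_0$. By interpolation,
\begin{equation}\label{interp}
M_\mu\les H_0\Lambda^\mu\qquad(0\le\mu\le s).
\end{equation}
In particular $M_{s-1/2}\les r$. So \eqref{tame} improves the bound to $M_s^2\le2C\eps^2$ for $t\le c_1/r$, if $c_1$ is small. Under this bound, $\eta\ge-h/2$ and $a\ge g/2$ (see Lemma~\ref{L:a}). Also $\nabla\psi=V+B\zeta$ is bounded in $H^{s-1}$, and the mean of $\psi$ has a bounded derivative. By Theorem~\ref{T:ABZ} and a continuity argument, the solution exists and satisfies \eqref{interp} on $[0,c_1/r]$.

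Now $F=\sqrt g\,(G-G_0)\psi-iG_0^{1/2}\cN$, and $\nr{\nabla\psi}_{H^\mu}\les M_{\mu+1/2}$ for $0\le\mu\le\sigma$. By \eqref{G2},
$$
\nr{(G-G_0)\psi}_{H^\mu}\les M_{s-1}M_{\mu+1/2}+M_{\mu+1}M_{s-3/2}.
$$
Since $\mu+1/2\le\sigma$, the tame product rule gives
$$
\nr\cN_{H^{\mu+1/2}}\les\nr{(V,B)}_{L^\infty}\nr{(V,B)}_{H^{\mu+1/2}}\les M_{s-3/2}M_{\mu+1}.
$$
By \eqref{interp}, both right-hand sides are $O(H_0^2\Lambda^{s+\mu-1/2})=O(rH_0\Lambda^\mu)$.
\end{proof}

We turn to the proof of Theorem~\ref{T:tame}, which has three steps. We abbreviate
$$
M=M_s=\nr\eta_{H^{\sigma+1}}+\nr{(V,B)}_{H^{\sigma+1/2}},\qquad
m=M_{s-1/2}=\nr\eta_{H^{\sigma+1/2}}+\nr{(V,B)}_{H^\sigma}.
$$
The first step is to estimate the coefficients.

\begin{lemm}\label{L:a}
Set $R=GB+\cn V$. Then
\begin{gather}
\nr{[\cD,G]f}_{H^\mu}\les m\nr{\nabla f}_{H^\mu}\qquad(|\mu|\le\sigma-1),\label{DG}\\
\nr R_{H^\sigma}\les m,\qquad\nr{a-g}_{H^\sigma}\les M,\qquad
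\nr{\cD\zeta}_{H^{\sigma-1}}+\nr{\cD a}_{H^{\sigma-1}}\les m .\notag
\end{gather}
\end{lemm}

\begin{proof}
Write $[\cD,G]=\partial_tG+V\cdot[\nabla,G]-[G,V]\cdot\nabla$. For the first term we use \eqref{k4}, noting that $\partial_t\eta=B-V\cdot\zeta$ is $O(m)$ in $H^\sigma$. By \eqref{k1}, the matrix of $[\nabla,G]$ is $O(|l|\,|k-l|\gamma(k-l))$, so \eqref{prod} handles the second term. The third is estimated by \eqref{G3}. This proves \eqref{DG}.

The function $\partial_y\phi$ is harmonic with trace $B$. By Green's formula,
$$
\int fGB=\iint\nabla_{x,y}f^H\cdot\nabla_{x,y}\partial_y\phi=-\int f\cn V+\int(f^H\Delta_x\phi)|_{y=-h}.
$$
Taking $f=e_{-k}$ and using \eqref{k3}, we find $\nr R_{H^\sigma}\les\nr{\Delta_x\phi|_{y=-h}}_{H^\sigma}$. For $y\le-h/2$ one has $\hat\phi(k,y)=\hat\phi(k,-h)\cosh(|k|(y+h))$. So the last norm is $O(\nr{\nabla\phi}_{L^2(\Omega)})$, which is $O(m)$ by \eqref{equiv}.

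Next, \eqref{taylor} can be written
$$
(1+|\zeta|^2)a=g-gG\eta-\mez\sum_j\cL(V_j,V_j)-\mez\cL(B,B)-BR .
$$
The bound for $a-g$ follows from \eqref{G1} and \eqref{G4}. By \eqref{euler}, $\cD V$ and $\cD B$ are then $O(M)$ in $H^\sigma$. The bound for $\cD\zeta$ follows from \eqref{zeta}.

Finally, apply $\cD$ to the right-hand side of \eqref{taylor}. By \eqref{DG}, the result is equal, up to $O(m)$ in $H^{\sigma-1}$, to
\begin{multline*}
-G(gB+V\cdot\cD V+B\,\cD B)+\cD V\cdot GV+V\cdot G\cD V\\
-(\cD B)\cn V-B\cn\cD V+B\sum_{i,j}\partial_iV_j\,\partial_jV_i .
\end{multline*}
Each term is $O(m)$ in the algebra $H^{\sigma-1}$, by \eqref{G1}. This gives the bound for $\cD a$.
\end{proof}

In the second step we differentiate the equations. We use a variant without paraproducts of the unknowns introduced in \cite{ABZ3}.

\begin{lemm}\label{L:nw}
Set $n=\lambda\zeta$ and $w=\lambda V+\zeta\,\lambda B$. Uniformly in $K$,
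$$
\nr n_{L^2}+\nr w_{H^{1/2}}\les M,\qquad
\nr{\cD n-Gw}_{L^2}+\nr{\cD w+an}_{H^{1/2}}\les mM .
$$
\end{lemm}

\begin{proof}
The first bound follows from the product rule. By \eqref{zeta}, $\cD\zeta=GV+\zeta GB-\zeta R$. Therefore
$$
\cD n-Gw=-[\lambda,V]\cdot\nabla\zeta+[\lambda,G]V+[\lambda,\zeta]GB+\zeta[\lambda,G]B-[G,\zeta]\lambda B-\lambda(\zeta R).
$$
Every term is $O(mM)$ in $L^2$, by \eqref{c1}, \eqref{c2}, \eqref{G3} and Lemma~\ref{L:a}. Similarly, with $b=a-g$, \eqref{euler} gives
$$
\cD w+an=-\big(\lambda(b\zeta)-b\lambda\zeta-\zeta\lambda b\big)+(\cD\zeta)\lambda B-[\lambda,V]\cdot\nabla V-\zeta\,[\lambda,V]\cdot\nabla B .
$$
In $H^{1/2}$, the first term is $O(mM)$ by \eqref{c4} and the last two by \eqref{c3}. The second is bounded by a multiple of $\nr{\cD\zeta}_{H^{\sigma-1}}\nr{\lambda B}_{H^{1/2}}\les mM$.
\end{proof}

The last step uses the energy of the linearized equations (see \cite{La}).

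\begin{proof}[Proof of Theorem~\ref{T:tame}]
Set $\mathcal E_K=\cH+\int(a|n|^2+w\cdot Gw)\,dx$. For fixed $K$ the symbol $\lambda$ is bounded. Hence $n,w\in C^0_tH^\sigma\cap C^1_tH^{\sigma-1}$, and we may compute
\begin{align*}
\frac{d\mathcal E_K}{dt}&=2\int an\cdot(\cD n-Gw)+2\int Gw\cdot(\cD w+an)\\
&\quad+\int(\cD a+a\cn V)|n|^2+\int w\cdot[\cD,G]w+\int(\cn V)\,w\cdot Gw .
\end{align*}
By Lemmas~\ref{L:a} and \ref{L:nw}, using \eqref{G1} and \eqref{DG} with $\mu=-1/2$, this is $O(mM^2)$ uniformly in $K$. Also $\mathcal E_K\les M^2$.

It remains to show that $M^2\les\mathcal E:=\sup_K\mathcal E_K$. Since $a\ge g/2$ and $\eta$ has mean zero, $\nr\eta_{H^{\sigma+1}}\les\sqrt{\mathcal E}$. Since $\nr{\nabla w}_{H^{-1/2}}\les\sqrt{\mathcal E}$, we have $\nr{\nabla V}_{H^{\sigma-1/2}}\les\sqrt{\mathcal E}+M^2$. The second equality in \eqref{zeta} gives $\nr{\nabla B}_{H^{\sigma-1/2}}\les\nr{\nabla V}_{H^{\sigma-1/2}}$. The means of $V$ and $B$ are $O(\sqrt\cH)$ by \eqref{equiv}. Thus $M\les\sqrt{\mathcal E}+M^2$, and the last term is absorbed when $\eps_*$ is small.
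\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S:5}

We begin by filtering the solution.

\begin{lemm}\label{L:filter}
Consider a solution as in Corollary~\ref{C:long}, with $\nr{S_Nu_0}_{L^2}\ge\delta H_0$ for some $N\ge1$. Let $T_0$ be large enough, $2T_0<T\le c_1/r$, $I=[T_0,T-T_0]$ and $N'=(1+\delta/8)^2N$. There are even functions $v_0$ and $v(t)$, $t\in I$, with spectrum in $\{0<|k|\le N'\}$, such that $f=\partial_tv+i\omega(D)v$ satisfies
\begin{equation}\label{v}
\frac\delta2H_0\le\nr{v_0}_{L^2}\les H_0,\qquad
\nr{v(t)-e^{-it\omega(D)}v_0}_{L^2}\les TrH_0,\qquad\nr{f(t)}_{L^2}\les rH_0,
\end{equation}
and, for every measurable $\Gamma_0\subset\partial Q$,
\begin{equation}\label{trace}
\nr{\RE v}_{L^2(I\times\Gamma_0)}\les\nr\eta_{L^2((0,T)\times\Gamma_0)}+(T_0^{-2}+T_0\eps)\sqrt T\,H_0 .
\end{equation}
The implicit constants do not depend on $T_0$, $T$, $N$ or $\Lambda$.
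\end{lemm}

\begin{proof}
Fix a real even Schwartz function $\rho_0$ such that $\hat\rho_0=1$ on $[-1,1]$ and $\hat\rho_0(\xi)=0$ for $|\xi|\ge1+\delta/16$. Fix an even cut-off $\chi_0\in C_0^\infty((-1,1);[0,1])$ equal to $1$ near $0$. With $\tau=\omega(N)$, set
$$
\rho(t)=\tau\rho_0(\tau t)\chi_0(t/T_0),\qquad v=S_{N'}(\rho*_tu),\qquad v_0=S_{N'}\hat\rho(\omega(D))u_0 .
$$
Then $\nr\rho_{L^1}\le\nr{\rho_0}_{L^1}$. Since $\tau\ge\omega(1)$, we have $\hat\rho\ge1/2$ on $[0,\tau]$ for $T_0$ large, independently of $N$. Now \eqref{v} follows from \eqref{F} and Duhamel's formula.

The function $\omega(\xi)/\sqrt\xi$ is increasing, so $\omega(k)\ge(1+\delta/8)\tau$ for $|k|>N'$. For such $k$, the distance from $\omega(k)$ to the support of $\hat\rho_0(\cdot/\tau)$ is at least $c\,\omega(k)$. As $\hat\rho$ is a multiple of the convolution of $\hat\rho_0(\cdot/\tau)$ with $T_0\hat\chi_0(T_0\,\cdot)$,
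\begin{equation}\label{tail}
|\hat\rho(\omega(k))|\les\int_{|\xi|\ge cT_0\omega(k)}|\hat\chi_0(\xi)|\,d\xi\les T_0^{-2}\jp k^{-1}\qquad(|k|>N').
\end{equation}
For $t\in I$, Duhamel's formula started at time $t$ gives
$$
(\rho*u)(t)=\hat\rho(\omega(D))u(t)+y(t),\qquad\nr{y(t)}_{H^\mu}\les T_0rH_0\Lambda^\mu\quad(\mu=0,1).
$$
Apply $1-S_{N'}$ and use the trace inequality $\nr\cdot_{L^2(\partial Q)}^2\les\nr\cdot_{L^2}\nr\cdot_{H^1}$. By \eqref{tail} and since $r\Lambda^{1/2}=\eps$, we get
$$
\nr{(\rho*u)(t)-v(t)}_{L^2(\partial Q)}\les(T_0^{-2}+T_0\eps)H_0 .
$$
Since $\RE(\rho*u)=\sqrt g\,\rho*\eta$, Young's inequality in time proves \eqref{trace}.
\end{proof}

We next apply the multiplier of \cite{Al} to the filtered wave, keeping track of the constants.

\begin{lemm}\label{L:mult}
Let $v$ be even with spectrum in $\{0<|k|\le N'\}$, $N'\ge1$, and let $\partial_tv+i\omega(D)v=f$ on an interval $I$. Then, with $C$ independent of $N'$,
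\begin{multline*}
\mez\int_I\!\int_\Gamma(x\cdot\nu)(\RE v)^2\,dSdt\ge\frac14\int_I\nr v_{L^2}^2\,dt\\
-\big(L\sqrt{N'/g}+C\big)\Big(\sup_I\nr v_{L^2}^2+\int_I\nr f_{L^2}\nr v_{L^2}\,dt\Big).
\end{multline*}
\end{lemm}

\begin{proof}
Write $v=\sqrt g\,\tilde\eta+iG_0^{1/2}\tilde\psi$ with $\tilde\eta,\tilde\psi$ real and of mean zero. Set
$$
J=\int_Q\tilde\eta\,(x\cdot\nabla\tilde\psi+\alpha\tilde\psi)\,dx,\qquad\alpha=\frac d2-\frac14 .
$$
Since $\xi\coth(h\xi)\le\xi+1/h$, we have $\nr{\nabla\tilde\psi}_{L^2}^2\le(N'+1/h)\nr{\IM v}_{L^2}^2$. Also $\nr{\tilde\psi}_{L^2}\les\nr{\IM v}_{L^2}$. Hence $J$ is a bilinear form in $(\RE v,\IM v)$ of norm at most $C_{N'}=L\sqrt{N'/g}+C$. It follows that $|J|\le\mez C_{N'}\nr v_{L^2}^2$, and that $f$ contributes at most $C_{N'}\nr f_{L^2}\nr v_{L^2}$ to $|dJ/dt|$.

The Pohozaev identity \cite[Proposition 3.1 and Remark 3.2]{Al} for a flat surface implies
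$$
\int_Q(G_0\tilde\psi)\,x\cdot\nabla\tilde\psi\,dx\ge-\frac{d-1}2\int_Q\tilde\psi G_0\tilde\psi\,dx .
$$
So the two remaining terms in $dJ/dt$ satisfy
\begin{align*}
\int_Q(G_0\tilde\psi)(x\cdot\nabla\tilde\psi+\alpha\tilde\psi)\,dx&\ge\frac14\nr{\IM v}_{L^2}^2,\\
-g\int_Q\tilde\eta\,(x\cdot\nabla\tilde\eta+\alpha\tilde\eta)\,dx&=\frac14\nr{\RE v}_{L^2}^2-\mez\int_\Gamma(x\cdot\nu)(\RE v)^2\,dS .
\end{align*}
We conclude by integrating over $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The constants will be chosen in the order $T_0$, $K_0\ge1$, $\eps_0\le1/K_0$. The constants $C,c_2,c_3,c$ below do not depend on them.

Take $\Lambda=\max\{N,(M_s(0)/H_0)^{1/s}\}$. By \eqref{hyp}, $M_s(0)\le\eps=H_0\Lambda^s\le\eps_0$. With $T=T_N$, we have $r\sqrt N\le\eps_0$ and $Tr\les K_0\eps_0$. Thus Corollary~\ref{C:long} gives existence on $[0,T]$ if $\eps_0$ is small.

Let $v$ be given by Lemma~\ref{L:filter}. By \eqref{v}, $\nr{v(t)}_{L^2}^2=\nr{v_0}_{L^2}^2+O(K_0\eps_0H_0^2)$. Lemma~\ref{L:mult} then yields
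\begin{multline*}
\mez\int_I\!\int_\Gamma(x\cdot\nu)(\RE v)^2\,dSdt\\
\ge\Big[\frac{T-2T_0}4-\Big(1+\frac\delta8\Big)L\sqrt{N/g}-C\Big]\nr{v_0}_{L^2}^2-CK_0\eps_0TH_0^2 .
\end{multline*}
The bracket equals $\frac\delta8L\sqrt{N/g}+\frac{K_0}4-\frac{T_0}2-C$, which is at least $\delta T/40$ if $K_0\ge4T_0+8C$. When $K_0\eps_0$ is small we deduce that $\nr{\RE v}_{L^2(I\times\Gamma)}\ge c_2\sqrt TH_0$. When moreover $T_0^{-2}+T_0\eps_0$ is small, \eqref{trace} gives
\begin{equation}\label{O}
\mathcal O:=\nr\eta_{L^2((0,T)\times\Gamma)}\ge c_3\sqrt TH_0 .
\end{equation}
By \eqref{equiv}, this is the first inequality in \eqref{obs}.

By \eqref{system}, $\Theta=\frac g2\eta^2+\eta\cN$. By \eqref{F} with $\mu=1/2$, $\nr\cN_{L^2(\Gamma)}\les\nr\cN_{H^1}\les\eps H_0$. Hence
$$
\sB(T)\ge\frac g2\min_jL_j\;\mathcal O^2-C\eps_0\sqrt TH_0\,\mathcal O .
$$
For $\eps_0$ small, \eqref{O} gives $\sB(T)\ge cT\cH$. Since $c$ does not depend on $K_0$, we may also require that $cK_0\ge1$.

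It remains to prove the last assertion. If the least $N$ is $1$, it follows from \eqref{equiv}. If $N>1$, the part of $u_0$ with $|k|\ge N$ has norm at least $\sqrt{1-\delta^2}\,H_0$. Using $\nabla\psi_0=V_0+B_0\zeta_0$ and \eqref{equiv}, we obtain
$$
H_0\les N^{-s}M_s(0)+\nr{B_0\zeta_0}_{H^{-1/2}}\les N^{-s}M_s(0)+M_s(0)H_0 .
$$
For $M_s(0)$ small this gives $N^sH_0\les M_s(0)$, and \eqref{hyp} follows.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S:6}

We replace the multiplier by the following result on the Schr\"odinger equation.

\begin{theo}[from Tenenbaum--Tucsnak \cite{TT}]\label{T:TT}
Let $\Delta$ be the Neumann Laplacian in a rectangle $Q$ and let $\Gamma_0$ be a nonempty open subset of $\partial Q$. There is $C$ such that $\nr\varphi_{L^2(Q)}\le C\nr{e^{it\Delta}\varphi}_{L^2((0,1)\times\Gamma_0)}$ for all $\varphi$ in the domain of $\Delta$.
\end{theo}

We transfer it to water waves through a resolvent estimate, following the method of Burq and Zworski \cite{BZ} and Miller \cite{Mi}.

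\begin{lemm}\label{L:res}
Let $N'\ge1$ and let $\varphi=S_{N'}\varphi$ be even. For all $\tau\in\xR$,
$$
\nr\varphi_{L^2}\les (N')^{3/2}\nr{(\omega(D)-|\tau|)\varphi}_{L^2}+\nr\varphi_{L^2(\Gamma_0)} .
$$
\end{lemm}

\begin{proof}
First, $\nr{e^{it\Delta}\varphi}_{L^2((0,1)\times\partial Q)}\les\nr\varphi_{L^2}$. On a side where $x_1$ is constant, this follows from Parseval's identity in $x_2$ and then in $t$, because the functions $e^{-it\pi^2n^2/L_1^2}$, $n\ge0$, are orthogonal over a common period. The other sides are treated in the same way.

For $\xi\ge0$, write
$$
e^{it(\Delta+\xi^2)}\varphi=\varphi+i\int_0^te^{it'(\Delta+\xi^2)}(\Delta+\xi^2)\varphi\,dt' .
$$
Theorem~\ref{T:TT} and the previous bound give $\nr\varphi_{L^2}\les\nr{(\Delta+\xi^2)\varphi}_{L^2}+\nr\varphi_{L^2(\Gamma_0)}$.

Choose $\xi\in[0,N']$ such that $\omega(\xi)=\min(|\tau|,\omega(N'))$. On $(0,N']$ we have $\omega'(\kappa)\ge\omega(\kappa)/(2\kappa)\gtrsim(N')^{-1/2}$. Therefore, for $|k|\le N'$,
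$$
\big||k|^2-\xi^2\big|\les(N')^{3/2}|\omega(k)-\omega(\xi)|\le(N')^{3/2}\big|\omega(k)-|\tau|\big| .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\Lambda_0=\max\{N,(M_s(0)/H_0)^{1/s}\}$, so that $H_0\Lambda_0^s\le\eps_0$. By interpolation and \eqref{equiv}, $M_{s-1}(0)\les H_0\Lambda_0^{s-1}$. As $s-1>3$, Corollary~\ref{C:long} applies with $s-1$ in place of $s$ and with $\Lambda=C\Lambda_0$. Then $\eps\les\eps_0/\Lambda_0$ and $r\les\eps_0N^{-3/2}$. So the solution exists up to $T=K_0N^{3/2}$ when $K_0\eps_0$ is small.

Let $v$ be given by Lemma~\ref{L:filter}, with $K_0\ge4T_0$. Fix a real nonzero $\chi\in C_0^\infty(1/4,3/4)$ and set $\chi_T=\chi(\cdot/T)$. Then
$$
(\partial_t+i\omega(D))(\chi_Tv)=\chi_T'v+\chi_Tf,
$$
and $\chi_T\bar v$ solves the conjugate equation. Apply Lemma~\ref{L:res} to the Fourier transform in time of $\chi_T\RE v$. Since $|\omega-|\tau||\le|\omega\pm\tau|$, Plancherel's theorem and \eqref{v} give
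\begin{align*}
\nr{\chi_T\RE v}_{L^2(\xR\times Q)}&\les N^{3/2}\nr{\chi_T'v+\chi_Tf}_{L^2(\xR\times Q)}+\nr{\RE v}_{L^2(I\times\Gamma_0)}\\
&\les(K_0^{-1}+\eps_0)\sqrt TH_0+\nr{\RE v}_{L^2(I\times\Gamma_0)} .
\end{align*}
On the other hand, $\omega(k)$ is bounded from below for $k\ne0$. Expanding in cosines and integrating the oscillating terms by parts in time, we find
$$
\int\chi_T^2\,\nr{\RE e^{-it\omega(D)}v_0}_{L^2}^2\,dt=\Big(\frac T2\int\chi^2+O(1)\Big)\nr{v_0}_{L^2}^2 .
$$
With \eqref{v}, this shows that $\nr{\chi_T\RE v}_{L^2(\xR\times Q)}\gtrsim\sqrt TH_0$ when $K_0$ is large and $K_0\eps_0$ is small. Hence $\nr{\RE v}_{L^2(I\times\Gamma_0)}\gtrsim\sqrt TH_0$. We conclude by \eqref{trace}, choosing $T_0$, $K_0$ and $\eps_0$ in this order.
\end{proof}

\section{Proof of Proposition~\ref{P:opt}}\label{S:7}

Fix $N$, $T$ and an even trigonometric polynomial $z\neq0$ of mean zero. Take the data for which $u_0=\theta z$, and let $\theta\to0^+$. Corollary~\ref{C:long} applies with $\Lambda$ independent of $\theta$ and $\eps=O(\theta)$. So the solution exists on $[0,T]$, and in $H^1$ we have $u=\theta e^{-it\omega(D)}z+O(\theta^2)$ and $\cN=O(\theta^2)$. Moreover $\cH\approx\theta^2\nr z_{L^2}^2$. It is therefore enough to bound the trace of $\RE e^{-it\omega(D)}z$ for a suitable $z$.

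$i)$ We send a wave packet along the diagonal. Let $\ell=(L_1,\dots,L_d)$ and $\tilde Q=\prod_j[-L_j,L_j]$, so that $\Gamma\subset\partial\tilde Q$. Set
$$
x_0=-(1-\delta/4)\ell,\qquad\xi=(N-N^{3/4})\ell/L .
$$
With $\varphi\ne0$ smooth and supported in the unit ball, define
$$
Z(t,x)=\sum_k\varphi\big(N^{-3/4}(k-\xi)\big)e^{i(k\cdot(x-x_0)-t\omega(k))} .
$$
For $|k-\xi|\le N^{3/4}$ we have $\nabla\omega(k)=\mez\sqrt{g/N}\,(\ell/L+o(1))$. So for $0\le t\le T$, the point $x_0+t\nabla\omega(k)$ is within $o(1)$ of the segment $[x_0,-x_0]$, which lies in the interior of $\tilde Q$.

By Poisson's formula, $Z$ is a sum of oscillatory integrals indexed by $j\in\prod_i2L_i\xZ$. In the variable $\kappa=N^{-3/4}(k-\xi)$ their phases are $N^{3/4}\Phi_j$, where
$$
\nabla_\kappa\Phi_j=x+j-x_0-t\nabla\omega(k).
$$
The derivatives of $\Phi_j$ of order $n\ge2$ are $O(N^{-(n-1)/4})$. If $x\in\partial\tilde Q$, then $x+j$ is never interior to $\tilde Q$, so $|\nabla_\kappa\Phi_j|\gtrsim\jp j$. Repeated integration by parts gives $Z=O(N^{-p})$ on $[0,T]\times\partial\tilde Q$ for every $p$.

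Let $z$ be the sum of the $2^d$ reflections of $Z(0,\cdot)$. Their spectra are disjoint and contained in $\{0<|k|\le N\}$, so $\nr z_{L^2}\gtrsim1$. Since $\partial\tilde Q$ is invariant under the reflections, $e^{-it\omega(D)}z=O(N^{-p})$ on $[0,T]\times\Gamma$. This proves $i)$.

$ii)$ By symmetry we may assume that $\Gamma_0=\{x_1=L_1\}$. Choose $\xi\in(\pi/L_2)\xZ$ with $N/4\le\xi\le N/2$, and set $z=(1+\cos(\pi x_1/L_1))\cos(\xi x_2)$. On $\Gamma_0$,
$$
|e^{-it\omega(D)}z|\le t\,\Big|\omega\Big(\sqrt{\xi^2+\pi^2/L_1^2}\Big)-\omega(\xi)\Big|\les tN^{-3/2}.
$$
Squaring and integrating gives $ii)$.\qed

\appendix
\section{Steep waves}

Corollary 4.2 in \cite{Al} is an observability inequality for solutions that are assumed to exist on $[0,T]$. It requires slopes below $2/7$ ($d=1$) or $2/9$ ($d=2$), and a bound for $\nr{\nabla\psi}_{L^2}/\sqrt\cH$. With a weight in time, the identities of \cite{Al} allow larger slopes and no assumption on $\psi$.

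\begin{theo}
Let $0<b<\sqrt3/2$ if $d=1$, and $0<b<1/2$ if $d=2$. There are $c,K_0>0$ with the following property. Let $(\eta,\psi)\in C^0([0,T];H^s\times H^s)$, $s>d/2+2$, be an even solution of \eqref{system} with $\int_Q\eta\,dx=0$ and $\cH>0$. Assume that, on $[0,T]$ and for some $N\ge1$,
$$
\eta\ge-h/2,\qquad|\nabla\eta|\le b,\qquad\nr{\nabla\eta}_{L^2}\le N\sqrt\cH .
$$
If $T\ge K_0\sqrt N$, then
$$
\int_0^T\sin^2\Big(\frac{\pi t}T\Big)\int_\Gamma(x\cdot\nu)\,\Theta\,dSdt\ge cT\cH .
$$
\end{theo}

The third assumption follows from the second with $N=\max\{1,(|Q|/\cH)^{1/2}\}$. So a time of order $1+\cH^{-1/4}$ always suffices.

\begin{proof}
Set $U=\frac g2\int_Q\eta^2$, $K_x=\mez\iint_\Omega|\nabla\phi|^2$, $K_y=\mez\iint_\Omega(\partial_y\phi)^2$, and
$$
W=\frac h2\int_Q|\nabla\phi(x,-h)|^2\,dx,\qquad
p=\mez\int_\Gamma(x\cdot\nu)\int_{-h}^\eta|\nabla_{x,y}\phi|^2\,dydS .
$$
We use three identities from \cite[Lemma 4.5 and the proof of Lemma 4.7]{Al}; the second one is the virial theorem of \cite{AZ}:
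\begin{gather*}
\int_\Gamma(x\cdot\nu)\Theta+\frac d{dt}\int_Q\eta\,(x\cdot\nabla\psi+(d+1)\psi)=p+W+(d+3)(K_x+K_y)-(d+2)U,\\
\frac d{dt}\int_Q\eta\psi=K_x+3K_y+W-2U,\\
K_y-K_x+\mez\int_Q(h+\eta)|\nabla\phi(x,-h)|^2\,dx=\iint_\Omega(\partial_y\phi)\,\nabla\eta\cdot\nabla\phi .
\end{gather*}
The third one gives $W\le2(K_x-K_y)+4b\sqrt{K_xK_y}$. For $\alpha<d/2$, set $J=\int_Q\eta\,(x\cdot\nabla\psi+\alpha\psi)\,dx$. Then
\begin{align*}
\int_\Gamma(x\cdot\nu)\Theta+J'&=p+(2+\alpha)K_x+(3\alpha-2d)K_y-(d-\alpha)W+(d-2\alpha)U\\
&\ge p+(2+3\alpha-2d)K_x+\alpha K_y-4b(d-\alpha)\sqrt{K_xK_y}+(d-2\alpha)U .
\end{align*}
At $\alpha=d/2$, the quadratic form in $(\sqrt{K_x},\sqrt{K_y})$ is positive definite exactly when $b^2<(4-d)/(4d)$, which is our assumption. Taking $\alpha$ slightly smaller, we obtain
\begin{equation}\label{coerc}
\int_\Gamma(x\cdot\nu)\Theta\,dS+J'\ge p+4c\cH
\end{equation}
for some $c>0$.

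To estimate $J$, let $\ell=h/(2N)$ and $\psi_\ell(x)=\ell^{-1}\int_0^\ell\phi(x,\eta(x)-z)\,dz$. The Cauchy--Schwarz inequality gives
$$
\nr{\nabla\psi_\ell}_{L^2}^2\les\cH/\ell,\qquad\nr{\psi-\psi_\ell}_{L^2}^2\les\ell\cH,\qquad\nr{\psi-\psi_\ell}_{L^2(\Gamma)}^2\les\ell p .
$$
The trace inequality gives $\nr\eta_{L^2(\Gamma)}^2\les N\cH$. Integrating by parts,
$$
J=\int_Q\eta\,(x\cdot\nabla\psi_\ell+\alpha\psi_\ell)+\int_Q(\psi-\psi_\ell)(\alpha\eta-\cn(x\eta))+\int_\Gamma(x\cdot\nu)\,\eta\,(\psi-\psi_\ell).
$$
Since $\eta$ has mean zero, Poincar\'e's inequality applies to the term $\int\eta\psi_\ell$. We find $|J|\les\sqrt N\,\cH+\sqrt{p\cH}$.

Now multiply \eqref{coerc} by $\chi^2$, where $\chi=\sin(\pi t/T)$, and integrate by parts in time:
\begin{align*}
\int_0^T\chi^2\int_\Gamma(x\cdot\nu)\Theta
&\ge2cT\cH+\int_0^T\Big(\chi^2p-C\chi|\chi'|\big(\sqrt N\,\cH+\sqrt{p\cH}\big)\Big)dt\\
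&\ge\big(2cT-C'\sqrt N-C'/T\big)\cH .
\end{align*}
This is at least $cT\cH$ when $K_0$ is large.
\end{proof}

\end{document}
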